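\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{notation-convention}[subsection]{Notations and Conventions}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{anitem}[subsubsection]{}
\newtheorem{blank}[subsection]{}

\newcommand{\bb}{\mathbb}
\newcommand{\s}{\mathscr}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\ant}{{\mathrm{ant}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\pH}{{}^p\!\mathscr H}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\rig}{/\!\!/}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
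\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The decomposition theorem for Artin stacks\\ with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which proper morphisms of Artin stacks over a finite field satisfy the decomposition theorem, with no hypothesis on the stabilizers or on the diagonal. We do the same for all morphisms that preserve purity, separated or not, such as good moduli space morphisms.
\end{abstract}

\section{Introduction}

The decomposition theorem \cite{BBD} says that the direct image of a pure perverse sheaf under a proper map of varieties over $\bb F_q$ is, geometrically, a direct sum of shifted simple perverse sheaves. For Artin stacks this is false, by an example of Drinfeld (see (\cite{Sun2}, \S1)). Take an elliptic curve $E$ and the proper map $f:\mathrm{pt}\to BE$. If $f_*\Ql$ were the sum of its shifted cohomology sheaves, then $H^2(BE)\simeq H^1(E)$ would embed in $H^2(\mathrm{pt})=0$.

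Sun (\cite{Sun2}, 1.2) proved the theorem for a proper morphism under two further hypotheses: the diagonal is finite, and both stacks have affine stabilizers. Complex analogues are due to Sun \cite{Sun3} and Tubach \cite{Tub}. Also over $\bb C$, Kinjo \cite{Kin} proved it for the map from a stack with affine diagonal to its good moduli space; see also \cite{DM,Hen}. In these results the target has affine stabilizers, and the splitting comes from a weight estimate that fails on $BE$. For general stacks, Zheng (\cite{Zhe}, 5.1) showed that pure perverse sheaves are still geometrically semi-simple. What remains is the splitting of the direct image. For a projective morphism carrying a relatively ample line bundle it follows from the relative hard Lefschetz theorem. We settle it for every proper morphism.

Let $f:\s X_0\to\s Y_0$ be a morphism of Artin stacks of finite type over $\bb F_q$. We say that \emph{the decomposition theorem holds for $f$} if, for every $\iota$-pure perverse sheaf $K_0$ on $\s X_0$, we have
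$$
f_*K\simeq\bigoplus_{i\in\bb Z}(\pH^if_*K)[-i]
$$
over $\bb F=\overline{\bb F}_q$, and each $\pH^if_*K$ is semi-simple. Write $G_x$ for the stabilizer of a geometric point $x$. Its \emph{anti-affine part} $G_x^\ant$ is the smallest normal subgroup with affine quotient, and $f$ induces a homomorphism
$$
f_x^\ant:G_x^\ant\longrightarrow G_{f(x)}^\ant .
$$

\begin{theorem}\label{main-proper}
Let $f:\s X_0\to\s Y_0$ be a proper morphism of Artin stacks of finite type over $\bb F_q$. The following are equivalent.

(a) The decomposition theorem holds for $f$.

(b) For each irreducible component of $\s X_0$, the direct image of its intersection complex is geometrically the sum of its shifted perverse cohomology sheaves.

(c) $f_x^\ant$ is surjective at every geometric generic point $x$ of $\s X_0$.

(d) $f_x^\ant$ is surjective at every geometric point $x$ of $\s X_0$.

(e) For every $x\in\s X_0(\bb F)$, the image of $G_x\to G_{f(x)}$ contains all abelian subvarieties of $G_{f(x)}$.
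\end{theorem}

So the phenomenon in Drinfeld's example is the only obstruction. In particular, the decomposition theorem holds for every proper morphism whose target has affine stabilizers, although such a morphism need not preserve purity (consider $BE\to\mathrm{pt}$). It also holds for every proper birational morphism and every proper gerbe, whatever the stabilizers.

When $\s X_0$ has affine stabilizers, a bounded pure complex on it is geometrically a sum of shifted pure perverse sheaves (\cite{Sun2}, 3.12), and we recover Sun's statement for such complexes. In general one has to start from perverse sheaves, since otherwise the identity of $BE$ would be a counter-example.

We say that $f$ \emph{preserves purity} if $\pH^if_*K_0$ is $\iota$-pure of weight $w+i$ for all $i$, whenever $K_0$ is perverse and $\iota$-pure of weight $w$. Unlike splitting, purity can be checked on a presentation of $\s Y_0$. Our second theorem assumes no separatedness.

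\begin{theorem}\label{main-pure}
Let $f:\s X_0\to\s Y_0$ be a morphism of Artin stacks of finite type over $\bb F_q$ that preserves purity. The decomposition theorem holds for $f$ if and only if $f_x^\ant$ is an isogeny at every geometric point $x$ of $\s X_0$.
\end{theorem}

Call a morphism a \emph{quotient morphism} if, smooth locally on its target, it has the form $[\Spec A/SL_n]\to\Spec A^{SL_n}$. This includes GIT quotients by reductive groups, in any characteristic, and good moduli space morphisms with affine diagonal; see (\ref{quot-examples}).

\begin{corollary}\label{main-quot}
Let $f:\s X_0\to\s Y_0$ be a quotient morphism followed by a proper morphism with finite diagonal. Then $f$ preserves purity, and the decomposition theorem holds for $f$ if and only if every $f_x^\ant$ is an isogeny. It always holds if $\s Y_0$ has affine stabilizers.
\end{corollary}

Here the condition cannot be tested on $\bb F$-points, and it can fail for a $\bb G_m$-gerbe (\ref{poincare}).

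The main idea for the splitting is the following. The weights of $H^{2a}(BE)=\Sym^aH^1(E)$ are too low, but pull-back along $BE\to B(E/E[\ell^n])$ is divisible by $\ell^n$ on integral cohomology in positive degrees. We show that the $\ell$-power torsion of the groups $G_y^\ant$ is contained in suitable \'etale subgroups of the inertia of $\s Y_0$, even where these groups degenerate. Dividing by these subgroups gives a tower of stacks, and in the limit over the tower the usual weight estimate becomes true. If the $f_x^\ant$ are isogenies, the obstruction to splitting descends integrally along the whole tower, and so it vanishes. Torsion subgroups of abelian varieties are used for a different purpose, in equivariant cohomology, in (\cite{IZ}, \S10).

\medskip
\textbf{Organization.} Section \ref{sec-inertia} contains the geometric constructions. In \S\ref{sec-suff} we prove the splitting results. In \S\ref{sec-nec} we prove that our conditions are necessary, and deduce (\ref{main-proper}) and (\ref{main-pure}). Quotient morphisms are treated in \S\ref{sec-quot}.

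\begin{notation-convention}

\begin{anitem}
A \emph{stack} is an Artin stack of finite presentation over $\bb F_q$, of characteristic $p$. As in \cite{Zhe}, its diagonal need not be separated. A subscript $0$ marks objects over $\bb F_q$, and we remove it for the base change to $\bb F$. Geometric points take values in arbitrary algebraically closed fields. The inertia stack is $I_{\s X}$. The \emph{relative stabilizers} of $f$ are the kernels of $G_x\to G_{f(x)}$.
\end{anitem}

\begin{anitem}
Fix $\ell\ne p$ and $\iota:\Ql\hookrightarrow\bb C$. Weights are $\iota$-weights; all sheaves are $\iota$-mixed by Lafforgue's theorem (\cite{Sun1}, 2.8.1). We use the adic six operations and the middle perverse $t$-structure of \cite{LO2,LO3}; see \cite{LZ} for the formalism without separation hypotheses. Functors such as $f_*$ are derived. A complex $M_0\in D_c^+$ is \emph{pure of weight $w$} if each $\pH^iM_0$ is pure of weight $w+i$. For bounded complexes this is the usual notion (\cite{Sun2}, 3.5).
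\end{anitem}

\begin{anitem}\label{split}
A complex $M\in D_c^+(\s Y,\Ql)$ is \emph{split} if $M\simeq\bigoplus_i(\pH^iM)[-i]$. Equivalently, all the connecting maps
$$
\delta_i:(\pH^iM)[-i]\to(\ptau_{<i}M)[1]
$$
vanish. It is \emph{semi-simple} if moreover every $\pH^iM$ is semi-simple. Both properties pass to direct summands.
\end{anitem}

\begin{anitem}\label{facts}
We use three known results on weights.

(W1) The functors $f^!$ respect $D_{\ge w}$, and $R\s Hom$ takes $D^-_{\le w}\times D^+_{\ge w'}$ to $D^+_{\ge w'-w}$. If the relative stabilizers of $f$ are affine, then $f_*$ respects $D^+_{\ge w}$ (\cite{Sun1}, 1.4; \cite{Sun2}, 3.9).

(W2) A proper morphism with finite diagonal preserves purity (\cite{Sun2}, proof of 1.2).

(W3) On any stack, a pure perverse sheaf is geometrically semi-simple (\cite{Zhe}, 5.1). In particular so is a punctually pure lisse sheaf on a smooth stack.

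The assertions on $f_*$ are stated in the references for a source with affine stabilizers. One reduces to that case by base change to a presentation of the target. For (W1) one may also assume the diagonal separated, by dualizing and stratifying the source.
\end{anitem}
\end{notation-convention}

\section{The anti-affine part of the inertia}\label{sec-inertia}

All stacks in this section are over $\bb F_q$, and we omit the subscript $0$.

\begin{blank}\label{ant}
We recall some facts from (\cite{DG}, III.3.8) and \cite{Bri}. Let $G$ be a group scheme of finite type over a field. The group $G^\ant$ is smooth, connected and commutative, and its formation commutes with field extension. It has no non-trivial affine quotient, so it acts trivially in every linear representation. A homomorphism $G\to G'$ maps $G^\ant$ onto the anti-affine part of its image. Hence $G^\ant\to G'^\ant$ is surjective if and only if the image of $G$ contains $G'^\ant$.

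In characteristic $p$, the group $G^\ant$ is an extension of an abelian variety $A$ by a torus. Its points of finite order prime to $p$ are therefore dense. Such an extension is classified by a homomorphism from the character group of the torus to the dual $A^\vee$, and it is anti-affine exactly when this homomorphism is injective (\cite{Bri}, 2.1, 2.2). Over $\bb F$, it follows that $G^\ant$ is the largest abelian subvariety of $G$.
\end{blank}

\begin{blank}\label{rigidification}
Let $H\subset I_{\s X}$ be a subgroup, not necessarily closed, that is flat and finitely presented over $\s X$. The rigidification $\s X\to\s X\rig H$ is a gerbe with relative inertia $H$ (\cite{AOV}, A.1). If the smooth groupoid $R\rightrightarrows U$ presents $\s X$, then $R/H\rightrightarrows U$ presents $\s X\rig H$. A gerbe is a smooth universal homeomorphism. If the fibers of $H$ are connected, pull-back along it is an equivalence on lisse sheaves.
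\end{blank}

\begin{definition}
A smooth integral stack $\s Z$ is \emph{neat} if it has a vector bundle $\s F$ such that the kernel $S_{\s Z}$ of $I_{\s Z}\to GL(\s F)$ is an extension of an abelian scheme by a torus, and the generic fiber of $S_{\s Z}$ is anti-affine.
\end{definition}

\begin{lemma}\label{neat}
Every integral stack has a neat dense open substack.
\end{lemma}

\begin{proof}
After shrinking, the stack is smooth and is a gerbe over an integral scheme, with function field $k$. Let $\s G$ be the generic fiber and $x:\Spec k'\to\s G$ a point with $k'/k$ finite. Then $x^*x_*\s O$ is the ring of functions on $P=\Spec k'\times_{\s G}\Spec k'$, which is a $G_x$-torsor over $\Spec(k'\otimes_kk')$. The quotient $P/G_x^\ant$ is affine, and $G_x/G_x^\ant$ acts faithfully on it. So the kernel of the action of $G_x$ on $x^*x_*\s O$ is $G_x^\ant$.

The quasi-coherent sheaf $x_*\s O$ is a filtered union of vector bundles on $\s G$. As $G_x$ is noetherian, one of them already has kernel $G_x^\ant$. Spread it out and use (\ref{ant}).
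\end{proof}

\begin{blank}\label{V}
Let $\s Z$ be neat. The generic fiber of $S_{\s Z}$ is the anti-affine part of the generic stabilizer. By flatness, $S_{\s Z}$ acts trivially on \emph{every} vector bundle on $\s Z$, and so it does not depend on $\s F$. The stack $\overline{\s Z}=\s Z\rig S_{\s Z}$ is smooth with affine stabilizers. Thus $G_z^\ant\subset S_{\s Z,z}$ at every point $z$, with affine quotient.

Let $V_{\s Z}$ be the lisse $\Ql$-sheaf dual to the Tate module of $S_{\s Z}$, and let $V^\ab_{\s Z}\subset V_{\s Z}$ come from the abelian quotient. Then $V_{\s Z}^\ab$ is pure of weight $1$, and $V_{\s Z}/V_{\s Z}^\ab$ is pure of weight $2$.

Let $g:\s U\to\s Z$ be a dominant morphism of neat stacks. Since $S_{\s U}$ acts trivially on $g^*\s F$, we get a homomorphism $S_{\s U}\to g^*S_{\s Z}$ and a map of lisse sheaves
$$
\varphi:g^*V_{\s Z}\to V_{\s U}.
$$
At any given point, the homomorphism is surjective (resp.\ has finite kernel) if and only if $\varphi$ is injective (resp.\ surjective). These properties are therefore independent of the point. For surjectivity it is enough that $\varphi$ be injective on $g^*V^\ab_{\s Z}$: the generic cokernel is then an affine quotient of an anti-affine group, hence trivial.
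\end{blank}

For $m$ prime to $p$, let $I_{\s X}[m]\to\s X$ classify the automorphisms $\gamma$ with $\gamma^m=1$. The next lemma is a variant for stacks of the classical fact that an anti-affine group acting on a variety with a fixed point acts trivially.

\begin{lemma}\label{rigid}
(i) Let $x\in\s X(k)$ be a geometric point, and let $\gamma\in G_x(k)$ satisfy $\gamma^m=1$. Suppose $\gamma$ acts trivially on the tangent space $T_x\s X$ and on $\Lie G_x$, as it does if $\gamma\in G_x^\ant$. Then $I_{\s X}[m]\to\s X$ is \'etale at $\gamma$.

(ii) For a coherent sheaf $\s F$ on $\s X$, the points of $I_{\s X}[m]$ that act trivially on the fiber of $\s F$ form an open set.
\end{lemma}

\begin{proof}
(i) Let $B'\to B$ be a surjection of artinian local $k$-algebras with residue field $k$, with one-dimensional kernel. Let $x'\in\s X(B')$ lift $x$, and let $\gamma_B$ be an automorphism of $x'|_B$ lifting $\gamma$, with $\gamma_B^m=1$. We must show that $\gamma_B$ has a unique lift to $x'$ with trivial $m$-th power.

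The isomorphism classes of lifts of $x'|_B$ to $B'$ form a torsor under $T_x\s X$. The element $\gamma_B$ acts on it by an affine map whose linear part is the action of $\gamma$. This map is a translation of order dividing $m$, so it is the identity. Hence $\gamma_B$ lifts to an automorphism $\gamma'$ of $x'$.

The other lifts are the $\gamma'v$, where $v$ runs through the automorphisms of $x'$ that are trivial over $B$. These form a group isomorphic to $\Lie G_x$, which contains $\gamma'^m$ and is centralized by $\gamma'$. So $(\gamma'v)^m=\gamma'^mv^m$, and this is trivial for exactly one $v$.

(ii) On the pull-back of $\s F$ to $I_{\s X}[m]$, the tautological automorphism $\gamma$ gives an idempotent $1-\frac1m\sum_{i=0}^{m-1}\gamma^i$. The set in question is the complement of the support of its image.
\end{proof}

\begin{proposition}\label{tower}
Let $f:\s X\to\s Y$ be a morphism such that every $f_x^\ant$ is an isogeny. There are subgroups
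$$
H^0\subset H^1\subset\cdots\subset I_{\s X},\qquad 1=T^0\subset T^1\subset\cdots\subset I_{\s Y},
$$
\'etale and of finite presentation over $\s X$ and $\s Y$ respectively, with the following properties.

(i) $\s Y$ has a finite stratification by neat substacks $\s Z$ such that $T^n|_{\s Z}=S_{\s Z}[\ell^n]$ for all $n$.

(ii) Each $H^n$ is killed by a power of $\ell$, and its geometric fibers lie in the identity components of the stabilizers.

(iii) With $\s X^n=\s X\rig H^n$ and $\s Y^n=\s Y\rig T^n$, the morphism $f$ induces 2-Cartesian squares
$$
\xymatrix@R=.6cm{
\s X^n\ar[r]\ar[d]_{f^n}&\s X^{n+1}\ar[d]^{f^{n+1}}\\
\s Y^n\ar[r]&\s Y^{n+1}.}
$$
\end{proposition}

\begin{proof}
\emph{Step 1: stratifications.} Consider a sequence of disjoint neat locally closed substacks $\s Z_1,\dots,\s Z_r$ of $\s Y$, with each $\s Z_1\cup\dots\cup\s Z_i$ open, together with coherent sheaves $\s F_1,\dots,\s F_r$ on $\s Y$. Call it \emph{admissible} if
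\begin{itemize}
\item each $\s F_j|_{\s Z_i}$ is a vector bundle, possibly zero, and the kernel of the action of $I_{\s Z_i}$ on $\s F_i|_{\s Z_i}$ is $S_{\s Z_i}$;
\item the representations $T_y\s Y$ and $\Lie G_y$, for $y$ in $\s Z_i$, are the fibers of two vector bundles on $\s Z_i$.
\end{itemize}
An admissible sequence that does not cover $\s Y$ can be extended, as follows. Take a neat open substack $\s Z_{r+1}$ of the reduced complement. Shrink it so that the earlier $\s F_j$ become locally free on it, as do $\s H^0$ and $\s H^1$ of the derived restriction of the cotangent complex of $\s Y$. For $\s F_{r+1}$, extend a bundle defining $S_{\s Z_{r+1}}$ to a coherent sheaf on the closure of $\s Z_{r+1}$. It vanishes on the earlier strata.

We claim that $\s X$ and $\s Y$ have admissible stratifications such that each stratum of $\s X$ maps dominantly to a stratum of $\s Y$. Suppose this is achieved over an open substack of $\s Y$. Add a stratum $\s Z$ of $\s Y$, and add strata of $\s X$ inside $f^{-1}(\s Z)$ until they exhaust it. Remove from $\s Z$ the closures of the images of those new strata that do not dominate it. Restrict the new strata to the preimage of what remains, and discard the empty ones with their sheaves. Both sequences stay admissible, and the claim follows by noetherian induction.

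\emph{Step 2: \'etale subgroups.} For $y$ in a stratum $\s Z$ of $\s Y$, write $S_y=S_{\s Z,y}$. By (\ref{V}), $S_y$ is the kernel of the action of $G_y$ on the fiber of $\s F=\bigoplus_j\s F_j$, and it acts trivially on $T_y\s Y$ and $\Lie G_y$. By (\ref{rigid}), the sets $S_y[\ell^n]$ are the geometric fibers of an open substack $T^n\subset I_{\s Y}[\ell^n]$, which is \'etale over $\s Y$.

We check that $T^n$ is a subgroup. Let $\gamma$ be a section of $T^n$ over a $\s Y$-scheme $U$. Conjugation by $\gamma$ is an automorphism of the \'etale $U$-space $T^n_U$. It fixes all geometric points, because $S_y$ is commutative, so it is the identity. Thus sections of $T^n$ commute, and their products and inverses lie in $I_{\s Y}[\ell^n]$. They lie in the open substack $T^n$ because this holds on geometric points. Property (i) holds since both sides are \'etale over $\s Z$ and have the same points. In the same way we obtain groups $S'_x$ and $T'^n$ for $\s X$.

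\emph{Step 3.} By Step 1, (\ref{V}) and the hypothesis at the generic points of the strata, $f$ induces an isogeny $S'_x\to S_{f(x)}$ for every $x$. In particular it maps $T'^n$ to $f^*T^n$. The degrees of these isogenies are bounded, so some $\ell^c$ kills the $\ell$-primary parts of all their kernels.

Let $H^n\subset T'^{n+c}$ be the preimage of the open subgroup $f^*T^n\subset f^*T^{n+c}$. Its fiber at $x$ is the full preimage of $S_{f(x)}[\ell^n]$ under the surjection $S'_x[\ell^\infty]\to S_{f(x)}[\ell^\infty]$. This gives (ii), and shows that the map of \'etale groups
$$
H^{n+1}/H^n\to f^*(T^{n+1}/T^n)
$$
is an isomorphism. So $\s X^n\to\s X^{n+1}\times_{\s Y^{n+1}}\s Y^n$ is a morphism of gerbes over $\s X^{n+1}$ that is an isomorphism on relative inertia. It is therefore an isomorphism.
\end{proof}

The rest of this section concerns proper morphisms.

\begin{lemma}\label{propagate}
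Let $h:\s X\to\s Y$ be separated, with $\s X$ integral. If $h_x^\ant$ is an isogeny at the generic point, then $h$ has finite diagonal and $h_x^\ant$ is an isogeny at every point.
\end{lemma}

\begin{proof}
The relative stabilizers are proper. At the generic point, the relative stabilizer meets $G_x^\ant$ in a finite group, so it is also affine, hence finite. The relative stabilizers therefore have order at most some $c$ on a dense open substack.

Let $U\to\s Y$ be a presentation with $U$ affine. The stack $\s X_U$ is separated, and its stabilizers are the relative stabilizers of $h$. If one of them is infinite, it contains a non-zero abelian variety. Choose a point $\gamma$ of the latter of prime order $m>\max(c,p)$. By (\ref{rigid}i), and because the unit section is closed, all stabilizers in a non-empty open substack of $\s X_U$ contain an element of order $m$. This is impossible. So the diagonal of $h$ is quasi-finite and proper, hence finite.

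It remains to prove that $h_x^\ant$ is surjective for any $x$. We may assume that $\s Y$ is integral and $h$ is dominant. By (\ref{neat}) there is a coherent sheaf $\s F$ on $\s Y$ such that, at the generic point, the kernel of the action on $\s F$ is the anti-affine part. Let $\gamma\in G_{h(x)}^\ant$ have order $m$ prime to $p$. By (\ref{rigid}) there are a smooth map $U\to\s Y$ with $U$ affine, a point $u$ above $h(x)$, and an automorphism $\tilde\gamma$ of the object $U\to\s Y$ that equals $\gamma$ at $u$ and acts trivially on all fibers of $\s F$. Above the generic point of $\s Y$, the automorphism $\tilde\gamma$ then lies in the anti-affine part.

Composition with $\tilde\gamma$ defines a $U$-automorphism of $\s X_U=\s X\times_{\s Y}U$. It fixes the isomorphism class of a geometric point $(x',u')$ exactly when $\tilde\gamma(u')$ is in the image of $G_{x'}$. By hypothesis this holds at the generic points of $\s X_U$. The coarse moduli space of $\s X_U$ exists and is separated \cite{KM}, so the fixed locus in it is closed, and contains all points. Thus $\gamma$ is in the image of $G_x$. Such $\gamma$ are dense in $G_{h(x)}^\ant$, and we conclude by (\ref{ant}).
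\end{proof}

\begin{proposition}\label{factor}
Let $f:\s X\to\s Y$ be proper, with $\s X$ integral and $f_x^\ant$ surjective at the generic point. There are morphisms
$$
\s X\xleftarrow{\ \pi\ }\s X'\xrightarrow{\ g\ }\s X''\xrightarrow{\ h\ }\s Y,\qquad f\pi\simeq hg,
$$
with $\s X'$ and $\s X''$ integral, such that

(i) $\pi$ is an isomorphism over a dense open substack;

(ii) $g$ is a gerbe whose relative inertia is proper with connected fibers;

(iii) $\pi$ and $h$ are proper with finite diagonal, and all $\pi_x^\ant$ and $h_x^\ant$ are isogenies.

\noindent In particular $f_x^\ant$ is surjective at every point.
\end{proposition}

\begin{proof}
The relative inertia $I_f\to\s X$ is representable and proper. Over a dense open $\s U\subset\s X$ it is flat, and the identity components of its fibers form an open and closed subgroup $H_{\s U}$. This defines a section over $\s U$ of the Hilbert functor $\mathrm{Hilb}(I_f/\s X)\to\s X$, which is representable, separated and locally of finite type \cite{Art}. Let $\pi:\s X'\to\s X$ be the reduced closure of the section.

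The map $\pi$ is proper. Indeed, on a presentation of $\s X$, the strict transform of the closure of $H_{\s U}$ becomes flat after a blow-up centered outside $\s U$ (\cite{RG}, I.5.7.9). This blow-up maps onto the pull-back of $\s X'$.

Let $H\subset\pi^*I_f$ be the universal closed subspace. It is proper and flat over $\s X'$, so the parts of $H$ and $H\times_{\s X'}H$ lying over $\s U$ are schematically dense. It follows that $H$ is a subgroup, and that it is contained in the closed subgroup $I_{f\pi}\subset\pi^*I_f$. Its geometric fibers are connected by Zariski's connectedness theorem.

Put $\s X''=\s X'\rig H$. The induced map $h:\s X''\to\s Y$ is universally closed. Its diagonal is locally the quotient of that of $f\pi$ by a free action of the proper flat group $H$, so it is proper. Thus $h$ is proper, and its generic relative stabilizer is finite. Now (\ref{propagate}) applies to both $\pi$ and $h$, and gives (iii). The last assertion follows because $\pi$ is surjective and $g$ is surjective on stabilizers.
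\end{proof}

\section{Splitting of direct images}\label{sec-suff}

\begin{blank}\label{generic}
Let $\s Y_0$ be smooth of dimension $e$, let $M_0\in D_c^+(\s Y_0,\Ql)$, and fix $n$. Over a dense open substack, the sheaves $\s H^bM_0$ for $b\le n$ are lisse, and $\tau_{\le b}M_0=\ptau_{\le b+e}M_0$ for these $b$. There, $\s H^nM_0$ has punctual weights $\ge w+n$ if $M_0$ has weights $\ge w$, and it is punctually pure of weight $w+n$ if $M_0$ is pure of weight $w$. If $M$ is split, then $(\s H^nM)[-n]$ is a direct summand of $M$ over this open substack.
\end{blank}

\begin{lemma}\label{weights}
Let $f:\s X_0\to\s Y_0$ be a morphism with $\s Y_0$ smooth, let $N_0\in D^b_c(\s X_0,\Ql)$ have weights $\ge w$, and fix $n$. Over a dense open substack of $\s Y_0$, the punctual weights of $R^nf_*N_0$ are

(i) $\ge w+n$, if the relative stabilizers of $f$ are affine;

(ii) $\ge w+m$, for arbitrary $f$, if $N_0\in D^{\ge m}$.
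\end{lemma}

\begin{proof}
Part (i) follows from (W1) and (\ref{generic}). For (ii), take the nerve of a presentation of $\s X_0$, and let $f_a$ be the map from its $a$-th term to $\s Y_0$. In the spectral sequence $R^bf_{a*}N_0\Rightarrow R^{a+b}f_*N_0$, the terms with $b<m$ vanish. The others generically have weights $\ge w+b$, by (i).
\end{proof}

\begin{blank}\label{BS}
Let $S$ be an extension of an abelian scheme by a torus. The direct images of $\bb Z_\ell$ from $S$ to the base are lisse, commute with base change, and form the exterior algebra on the primitive classes $(T_\ell S)^\vee$. So for a gerbe $\rho$ banded by $S$, the bar spectral sequence gives Borel's formula
$$
R^{2a}\rho_*\bb Z_\ell=\Sym^a\big((T_\ell S)^\vee\big),\qquad R^{2a+1}\rho_*\bb Z_\ell=0,
$$
compatibly with products, with base change and with homomorphisms of bands (cf.\ (\cite{Sun1}, 7.2)).
\end{blank}

Let $\Lambda\subset\Ql$ be the ring of integers of a finite extension of $\bb Q_\ell$. The following replaces (W1) on a stack with arbitrary stabilizers.

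\begin{proposition}\label{limit}
Let $\s Y_0=\s Y_0^0\to\s Y_0^1\to\cdots$ be as in (\ref{tower}). Let $N_0^n\in D^b_c(\s Y_0^n,\Lambda)$ be given, with isomorphisms $N_0^{n+1}|_{\s Y_0^n}\simeq N_0^n$. If $N_0^0\otimes\Ql$ has weights $\ge w$, then
$$
\bb H^i=\varprojlim_nH^i(\s Y^n,N^n)
$$
is a finitely generated $\Lambda$-module, and the Frobenius eigenvalues on $\bb H^i\otimes\Ql$ have weights $\ge w+i$.
\end{proposition}

\begin{proof}
Each $H^i(\s Y^n,N^n)$ is finitely generated, hence compact. So exact sequences and spectral sequences of such groups pass to the inverse limit.

The maps $\s Y^n_0\to\s Y^{n+1}_0$ are smooth homeomorphisms. Pull-back along them commutes with $u^!$ and $u_*$ for an immersion $u$. By the localization sequences and (W1) for $u^!$, we may pass to the strata of any refinement of the stratification (\ref{tower}i). So assume that $\s Y_0$ is neat, that $T^n=S[\ell^n]$ with $S=S_{\s Y_0}$, and that $N^0_0$ has lisse cohomology sheaves. The same then holds for all $N^n_0$. By truncation we reduce to the case where the $N_0^n$ are lisse sheaves, of punctual weights $\ge w$ after tensoring with $\Ql$.

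The map $\rho^n:\s Y_0^n\to\overline{\s Y}_0=\s Y_0\rig S$ is a gerbe banded by $S/S[\ell^n]$. By (\ref{rigidification}), the whole system $(N^n_0)$ is the pull-back of one lisse sheaf $\overline N_0$ on $\overline{\s Y}_0$. Identify $S/S[\ell^n]$ with $S$ through multiplication by $\ell^n$. The transition maps then act on the bands as multiplication by $\ell$.

By (\ref{BS}), the Leray spectral sequence of $\rho^n$ has zero odd rows, and
$$
E_2^{b,2a}=H^b\big(\overline{\s Y},\overline N\otimes\Sym^a((T_\ell S)^\vee)\big).
$$
This finitely generated module is independent of $n$, and the transition map on it is $\ell^a$. Its inverse limit is zero for $a>0$. Hence $\bb H^i=H^i(\overline{\s Y},\overline N)$. Since $\overline{\s Y}_0$ is smooth with affine stabilizers, (W1) gives the bound.
\end{proof}

\begin{theorem}\label{isogeny}
Let $f:\s X_0\to\s Y_0$ be a morphism such that every $f_x^\ant$ is an isogeny, and let $K_0$ be a perverse sheaf on $\s X_0$. If $f_*K_0$ is pure, then $f_*K$ is semi-simple.
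\end{theorem}

\begin{proof}
By (W3) we only have to show that $f_*K$ is split. Take the towers of (\ref{tower}). For $\Lambda$ large enough, $K_0=P_0\otimes\Ql$ with $P_0$ a torsion-free perverse $\Lambda$-sheaf.

We first descend $P_0$ to $\s X_0^n$. Let $U\to\s X_0$ be smooth and $\gamma\in H^n(U)$. Then $\gamma$ acts on $K_0|_U$ with finite order $m$. By (\ref{tower}ii) it acts trivially on the stalks of the cohomology sheaves. The direct summand cut out by the idempotent $1-\frac1m\sum_{i=0}^{m-1}\gamma^i$ therefore has zero stalks, and $\gamma$ acts trivially on $K_0|_U$. As $End(P_0|_U)$ is torsion-free, $\gamma$ acts trivially on $P_0|_U$ as well.

Perverse $\Lambda$-sheaves and their morphisms satisfy smooth descent (\cite{LO3}, 7.1). So, in the notation of (\ref{rigidification}), the descent datum of $P_0$ on $R$ descends along the \'etale cover $R\to R/H^n$. We get perverse $\Lambda$-sheaves $P_0^n$ on $\s X_0^n$, compatible under pull-back.

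Put $M_0^n=f^n_*P_0^n$. By (\ref{tower}iii) and smooth base change, $M_0^{n+1}|_{\s Y_0^n}\simeq M_0^n$. Moreover
$$
M_0^0\otimes\Ql\simeq f_*K_0.
$$
Indeed, for the gerbe $\rho:\s X_0\to\s X_0^0$, the map $\mathrm{id}\to\rho_*\rho^*$ is an isomorphism with $\Ql$-coefficients. To see this, check the dual map $\rho_!\rho^!\to\mathrm{id}$ on geometric fibers, which are classifying stacks of finite groups.

Fix $i$, and set
$$
N_0^n=R\s Hom\big((\pH^iM_0^n)[-i],\ \ptau_{<i}M_0^n\big).
$$
The transition maps are smooth of relative dimension $0$, so the $N_0^n$ form a system as in (\ref{limit}). Since $f_*K_0$ is pure, $N_0^0\otimes\Ql$ has weights $\ge0$. The connecting maps $\delta_i$ of the complexes $M^n$ are compatible and defined over $\bb F_q$. They give a Frobenius-invariant element of $\bb H^1$. But $\bb H^1\otimes\Ql$ has weights $\ge1$, so this element is torsion. Its component for $n=0$ is then torsion too, which means that $\delta_i=0$ for $f_*K$.
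\end{proof}

Next we treat the gerbe in (\ref{factor}), which in general does not preserve purity.

\begin{proposition}\label{gerbe}
Let $g:\s X_0'\to\s X_0''$ be a gerbe between integral stacks, whose relative inertia $H$ is proper with connected fibers. Then $V_0=R^2g_*\Ql$ is lisse and punctually pure of weight $1$. Let $P_0$ be the intermediate extension of a pure lisse perverse sheaf on a smooth dense open substack of $\s X''_0$. Then
$$
g_*g^*P\simeq\bigoplus_{a\ge0}(P\otimes\Sym^aV)[-2a].
$$
\end{proposition}

\begin{proof}
Locally $g$ is the map $BH\to U$. The nerve of $U\to BH$ consists of proper $U$-spaces, so $g_*$ commutes with base change. Put $C_0=g_*\Ql$. It follows that $g_*g^*P=P\otimes C$ and, as $g$ is smooth, that the cohomology sheaves of $C_0$ are lisse. Each $(H_x)_{\mathrm{red}}$ is an abelian variety. By (\ref{BS}), $V_0$ has weight $1$, and the cohomology algebra of $C_0$ is $\Sym V_0$ with $V_0$ in degree $2$. Let $c:V\to\Ql[3]$ be the class of the triangle
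$$
\Ql\to\tau_{\le2}C\to V[-2]\to.
$$

\emph{Step 1: $c$ vanishes on a dense open substack.} After shrinking, both stacks are gerbes over one integral scheme. Over a finite extension of its function field, $g$ becomes $BG\to B(G/H)$. After enlarging this field, there is a subgroup $G'\subset G$ such that $G'\cap H$ is finite and $\dim G'=\dim G/H$. Indeed, $H_{\mathrm{red}}$ maps with finite kernel to the largest abelian quotient of $G^\circ_{\mathrm{red}}$, by Chevalley's theorem. Take for $G'$ the preimage of an abelian subvariety complementary to the image.

Spread out $BG'\to BG$ and shrink again. We get a map $u:\s W_0\to\s X_0''$ that factors through $g$, and that is a gerbe with finite inertia followed by a finite flat surjection. The trace provides a retraction of $\Ql\to u_*\Ql$. This map factors through $C_0$. So $\Ql\to C_0$ has a retraction, and $c=0$ on our open substack.

\emph{Step 2: $1\otimes c:P\otimes V\to P[3]$ vanishes on all of $\s X''$.} Let $i:\s Z_0\to\s X_0''$ be the complement of the open substack in Step 1, and put $N_0=R\s Hom(P_0\otimes V_0,P_0)$. It has weights $\ge-1$. Both $P_0$ and $P_0\otimes V_0$ are intermediate extensions, so $i^*(P_0\otimes V_0)\in{}^pD^{\le-1}$ and $i^!P_0\in{}^pD^{\ge1}$. Therefore
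$$
i^!N_0=R\s Hom\big(i^*(P_0\otimes V_0),i^!P_0\big)\in D^{\ge2}.
$$
By (\ref{weights}ii), $H^3(\s Z,i^!N)$ has weights $\ge1$. The class $1\otimes c\in H^3(\s X'',N)$ lies in the image of this group and is Frobenius-invariant. So it is zero.

\emph{Step 3.} By Step 2 there is a map $P\otimes V[-2]\to P\otimes C$ inducing the identity on $\pH^2$. Iterate it $a$ times and apply the cup product:
$$
P\otimes V^{\otimes a}[-2a]\to P\otimes C^{\otimes a}\to P\otimes C.
$$
On $\pH^{2a}$ this is the identity of $P$ tensored with the multiplication $V^{\otimes a}\to\Sym^aV$, as one checks on the open substack where $P$ is lisse. Restricting to symmetric tensors and summing over $a$ gives the isomorphism.
\end{proof}

\section{Necessity, and proofs of the main theorems}\label{sec-nec}

\begin{blank}\label{r}
Let $\s Z_0$ be neat and let $L$ be a lisse sheaf on $\s Z$. By (\ref{BS}), the Leray spectral sequence of $\s Z\to\overline{\s Z}$ gives an exact sequence
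$$
H^2(\overline{\s Z},L)\to H^2(\s Z,L)\xrightarrow{\ r\ }H^0(\s Z,L\otimes V_{\s Z})\to H^3(\overline{\s Z},L).
$$
The value of $r(\xi)$ at a point $z$ is the restriction of $\xi$ to $BS_{\s Z,z}$. So $r$ is compatible with pull-back along dominant maps of neat stacks, through $\varphi$. If $L$ comes from a sheaf $L_0$ that is pure of weight $-1$, then the outer terms have weights $\ge1$ by (W1). In that case $r$ is bijective on the parts of weight $0$.
\end{blank}

\begin{blank}\label{setup}
Let $f:\s X_0\to\s Y_0$ be any morphism and $x$ a geometric point. To study $f_x^\ant$, we replace $\s X_0$ and $\s Y_0$ by the reduced closures of $x$ and $f(x)$, and we shrink $\s Y_0$ freely. The decomposition theorem and preservation of purity are inherited under these changes, since pure perverse sheaves have pure intermediate extensions (\cite{Sun2}, 3.3).

So let $\s Y_0$ be neat, and let $j:\s U_0\to\s X_0$ be a neat dense open substack, with complement $i:\s Z_0\to\s X_0$. Put $g=fj$, and let $\varphi:g^*V_{\s Y}\to V_{\s U}$ be as in (\ref{V}). For a lisse sheaf $L_0$ on $\s U_0$, pure of weight $w$, put
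$$
\IC(L_0)=(j_{!*}L_0[d])[-d],\qquad d=\dim\s X_0.
$$
This complex is pure of weight $w$ and lies in $D^{\ge0}$, with $\s H^0=R^0j_*L_0$. The complex $i^!\IC(L_0)$ has weights $\ge w$. It lies in ${}^pD^{\ge d+1}$, and $\dim\s Z_0\le d-1$, so
\begin{equation}\label{deg2}
i^!\IC(L_0)\in D^{\ge2}.
\end{equation}
\end{blank}

\begin{proposition}\label{nec-surj}
In the situation of (\ref{setup}), if $f_*\IC(\Ql)$ is split, then $f_x^\ant$ is surjective.
\end{proposition}

\begin{proof}
Shrink $\s Y_0$ so that $B_0=R^0g_*\Ql=R^0f_*\IC(\Ql)$ is lisse of weight $0$, and $B$ is a direct summand of $f_*\IC(\Ql)$ (\ref{generic}). Put $A=V_{\s Y}^\ab$, so that $A^\vee$ has weight $-1$. Consider
$$
H^2(\s Y,B\otimes A^\vee)\to H^2\big(\s X,\IC(g^*A^\vee)\big)\to H^2(\s U,g^*A^\vee).
$$
The first map is injective by the projection formula. The second is injective in weight $0$, because $H^2(\s Z,i^!\IC(g^*A^\vee))$ has weights $\ge1$ by \eqref{deg2} and (\ref{weights}ii). Apply (\ref{r}) to $\s Y_0$ and to $\s U_0$. We find that the map
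$$
H^0(\s Y,B\otimes A^\vee\otimes V_{\s Y})=Hom(g^*A,g^*V_{\s Y})\xrightarrow{\ \varphi\circ\ }Hom(g^*A,V_{\s U})
$$
is injective in weight $0$. In particular it is injective on $End(g^*A)$.

By (W3), $g^*A$ is semi-simple. A projector of $g^*A$ onto $g^*A\cap\ker\varphi$ is killed by $\varphi$, so it is zero. Thus $\varphi$ is injective on $g^*A$, and we conclude by (\ref{V}).
\end{proof}

\begin{lemma}\label{kummer}
Let $\s U_0$ be neat. Every semi-simple lisse subsheaf of $V_{\s U}$ on $\s U$ is contained in $V_{\s U}^\ab$.
\end{lemma}

\begin{proof}
After extending $\bb F_q$, we may assume that $\s U$ is connected. Choose a finitely generated field $k$ and a $k$-point above the generic point, at which $S_{\s U_0}$ is an extension of an abelian variety $A$ by a split torus. Let $X^*$ be the character group of the torus, and let $\Gamma$ be the absolute Galois group of $k\bb F$. The stalk of $V_{\s U}(1)$ is an extension of $X^*\otimes\Ql$ by $T_\ell A^\vee\otimes\Ql$.

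A simple subsheaf not contained in $V_{\s U}^\ab$ embeds in $V_{\s U}/V^\ab_{\s U}$, so $\Gamma$ acts trivially on its stalk. It gives a non-zero element in the kernel of the connecting map
$$
X^*\otimes\Ql\to H^1(\Gamma,T_\ell A^\vee)\otimes\Ql.
$$
We show that this map is injective.

By duality of $1$-motives (\cite{Del}, 10.2), our extension is the Tate module of $[X^*\to A^\vee]$. Up to sign, the connecting map is therefore obtained by tensoring with $\Ql$ from
$$
X^*\otimes\bb Z_\ell\to A^\vee(k)\otimes\bb Z_\ell\to H^1(k,T_\ell A^\vee)\to H^1(\Gamma,T_\ell A^\vee).
$$
The first map is injective by (\ref{ant}). The second is the Kummer map, which is injective because $A^\vee(k)$ is finitely generated \cite{LN}. Rationally, the kernel of the third is the space of Frobenius coinvariants of $(T_\ell A^\vee\otimes\bb Q_\ell)^\Gamma$. This has the same dimension as the space of invariants, which is zero since $A^\vee(k)$ has finite torsion.
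\end{proof}

\begin{proposition}\label{nec-finite}
If $f$ preserves purity and the decomposition theorem holds for $f$, then every $f_x^\ant$ is an isogeny.
\end{proposition}

\begin{proof}
Every $f_x^\ant$ is surjective by (\ref{nec-surj}). Suppose one of them has infinite kernel, and use (\ref{setup}). Then $W_0=\mathrm{coker}\,\varphi$ is non-zero. Let $W'_0\subset W_0$ be its part of lowest weight, and let $a\in\{1,2\}$ be that weight. We have $a=1$ exactly when $\ker f_x^\ant$ is not affine. Put $L_0=W_0'^\vee$ and $K_0=\IC(L_0)$, both pure of weight $-a$.

The kernel $N$ of the surjection $S_{\s U_0}\to g^*S_{\s Y_0}$ is flat, and $g$ factors as
$$
\s U_0\xrightarrow{\ \sigma\ }\s U_0\rig N\xrightarrow{\ h\ }\s Y_0.
$$
The relative stabilizers of $h$ embed in the stabilizers of $\overline{\s U}_0$, so they are affine. Lisse sheaves on $\s U_0$ descend to $\overline{\s U}_0$, hence to $\s U_0\rig N$. After shrinking $\s U_0$, generic base change and (\ref{BS}) give
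$$
R^0\sigma_*L_0=L_0,\qquad R^1\sigma_*L_0=0,\qquad R^2\sigma_*L_0=L_0\otimes W_0.
$$
We obtain two exact sequences, whose terms are lisse after shrinking $\s Y_0$:
\begin{gather*}
R^2g_*L_0\to R^0g_*(L_0\otimes W_0)\to R^3h_*L_0,\\
R^2f_*K_0\to R^2g_*L_0\to R^3(fi)_*i^!K_0.
\end{gather*}
The inclusion $W'_0\subset W_0$ gives a constant subsheaf $\Ql\subset R^0g_*(L_0\otimes W_0)$, of weight $0$. By (\ref{weights}i) we may assume that $R^3h_*L_0$ has weights $\ge3-a\ge1$. Put $Q_0=R^2f_*K_0$. We conclude:
\begin{quote}
$(*)$ If $R^3(fi)_*i^!K_0$ has weights $\ge1$, then the image of the composite $\psi:Q_0\to R^0g_*(L_0\otimes W_0)$ has a constituent of weight $0$.
\end{quote}
As $f$ preserves purity, we may also assume that $Q_0$ is punctually pure of weight $2-a$.

Suppose $a=1$. The hypothesis of $(*)$ holds generically, by \eqref{deg2} and (\ref{weights}ii). This is a contradiction, since $Q_0$ has weight $1$. So $a=1$ occurs at no point of the original stack, and every $\ker f_x^\ant$ is affine. The quotient of a relative stabilizer by this kernel embeds in $G_x/G_x^\ant$. Hence all relative stabilizers of $f$ are affine.

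Now suppose $a=2$. By what we have just shown, (\ref{weights}i) applies to $fi$ and gives the hypothesis of $(*)$. So $\psi\ne0$. Since $f_*K$ is split, after shrinking there is a map $Q[-2]\to f_*K$ inducing the identity on $\s H^2$. By adjunction and restriction it gives a class $\xi\in H^2(\s U,g^*Q^\vee\otimes L)$. We view $r(\xi)$ as a map
$$
r(\xi):g^*Q\otimes W'\to V_{\s U}.
$$
Composing with $V_{\s U}\to W$ amounts to restricting $\xi$ further, from $BS_{\s U,u}$ to $BN_u$. So this composite is adjoint to $\psi$, and is non-zero.

On the other hand, $g^*Q\otimes W'$ is semi-simple by (W3). By (\ref{kummer}), $r(\xi)$ lands in $V_{\s U}^\ab$. This subsheaf has weight $1$ and maps to zero in $W$, which is pure of weight $2$. This is again a contradiction.
\end{proof}

\begin{blank}
\textit{Proof of theorem (\ref{main-pure}).} The condition is sufficient by (\ref{isogeny}) and necessary by (\ref{nec-finite}).\qed
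\end{blank}

\begin{blank}
\textit{Proof of theorem (\ref{main-proper}).} Clearly (a) implies (b). By (\ref{nec-surj}), (b) implies (c). By (\ref{factor}), applied to each irreducible component, (c) implies (d). By (\ref{ant}), (d) implies (e).

Assume (e). Apply (\ref{setup}) to a generic point $x$, choose $u\in\s U_0(\bb F)$, and put $v=g(u)$. By (e) and (\ref{ant}), the subgroup $G_u^\ant\subset S_{\s U,u}$ maps onto $G_v^\ant$. As $S_{\s Y,v}/G_v^\ant$ is affine, $S_{\s U,u}$ maps onto the abelian quotient of $S_{\s Y,v}$. So $\varphi$ is injective on $g^*V^\ab_{\s Y}$ at $u$, and hence everywhere. By (\ref{V}), $f_x^\ant$ is surjective. Thus (e) implies (c).

Finally assume (d), and let $K_0$ be a pure perverse sheaf. By (W3), $K$ is the direct sum of the base changes of the constituents of $K_0$, so we may assume that $K_0$ is simple. Replace $\s X_0$ by its support. Then $\s X_0$ is integral, and $K_0$ is the intermediate extension of a pure lisse perverse sheaf on an arbitrarily small dense open substack.

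Take $\pi,g,h$ as in (\ref{factor}), and let $K'_0$ be the intermediate extension of the same sheaf to $\s X_0'$. By (W2) and (\ref{isogeny}), the decomposition theorem holds for $\pi$ and for $h$. So $\pi_*K'$ is semi-simple. It agrees with $K$ on a dense open substack, and therefore contains $K$ as a direct summand. It remains to prove that $f_*\pi_*K'=h_*g_*K'$ is semi-simple.

Lisse sheaves descend along $g$, and $g$ is smooth. Hence $K_0'$ is a shift of $g^*P_0$, with $P_0$ as in (\ref{gerbe}). By that proposition, $h_*g_*K'$ is a shift of
$$
\bigoplus_{a\ge0}h_*(P\otimes\Sym^aV)[-2a].
$$
Here $h_*$ commutes with the sum because only finitely many terms contribute in each degree. Each $P_0\otimes\Sym^aV_0$ is a pure perverse sheaf, so each term is semi-simple. This proves (a).\qed
\end{blank}

\section{Quotient morphisms}\label{sec-quot}

\begin{blank}\label{quot-examples}
Let $G$ be a reductive or linearly reductive group, embedded in $SL_n$. Then $SL_n/G$ is affine (cf.\ \cite{Ric}). For an affine $G$-scheme $Z$, the scheme $Z'=SL_n\times^GZ$ is therefore affine, and $[Z/G]=[Z'/SL_n]$. So the map from the semi-stable quotient stack to a GIT quotient is a quotient morphism. A good moduli space morphism with affine diagonal is one too: by (\cite{AHR}, 4.12), it is locally of the form $[\Spec A/G]\to\Spec A^G$ with $G$ linearly reductive.
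\end{blank}

The next result is the $\ell$-adic analogue of Kinjo's purity theorem (\cite{Kin}, 1.1). We use the method of approximation by proper maps from \cite{DM,Kin,Hen}. A flag variety with a generic polarization takes the place of Kinjo's induction through Luna slices, which are not available in characteristic $p$.

\begin{proposition}\label{quot-pure}
A quotient morphism preserves purity.
\end{proposition}

\begin{proof}
We omit the subscript $0$. The assertion is local on the target, so consider $\pi:[Z/G]\to\Spec A^G$ with $Z=\Spec A$ and $G=SL_n$. Let $T$ be the diagonal torus and $\s B$ the flag variety, with its standard base point. For $N\ge n$, let $\bb P$ be the projective space of $n\times N$ matrices. The locus $\bb P^\circ$ of rank $n$ consists of properly stable points, and its complement has codimension $N-n+1$.

Only finitely many non-trivial subtori $T'\subset T$ occur as reduced identity components of $T$-stabilizers on $Z\times\bb P$. Choose an ample $G$-line bundle $\s L$ on $\s B$ whose weight $\chi$ at the base point is non-trivial on each $T'$. Linearize $W=Z\times\s B\times\bb P$ by $\s L\boxtimes\s O(a)$, with $a\gg0$. By (\cite{GIT}, 2.18), the semi-stable locus $W^{ss}$ contains $Z\times\s B\times\bb P^\circ$.

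No semi-stable point is fixed by a non-trivial torus. Indeed, after translation by $G$, a point fixed by such a torus lies over the base point of $\s B$ and is fixed by one of the $T'$. This $T'$ acts on the line bundle at that point through $\chi+a\epsilon$, where $\epsilon$ belongs to a fixed finite set of characters. For $a\gg0$ this is non-trivial on $T'$, so the point is unstable.

Closed orbits in $W^{ss}$ are affine. Their reduced stabilizers are reductive \cite{Ric}, and hence finite. So all semi-stable points are properly stable. It follows that $[W^{ss}/G]$ is proper with finite diagonal over the GIT quotient, which is projective over $\Spec A^G$. By (W2), the map $h:[W^{ss}/G]\to\Spec A^G$ preserves purity.

Let $K\in D^{\ge c}$ be a pure perverse sheaf of weight $w$ on $[Z/G]$. The projection $u:[W/G]\to[Z/G]$ is an iterated projective bundle, so $u^*K$ is pure of weight $w$, and $K$ is a direct summand of $u_*u^*K$. Let $i$ be the inclusion of the unstable locus. It has codimension $\ge N-n+1$ in every fiber of $u$, so $i^!u^*K\in D^{\ge c+2(N-n+1)}$. For fixed $b$ and large $N$, the restriction map
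$$
\pi_*u_*u^*K\to h_*\big(u^*K|_{[W^{ss}/G]}\big)
$$
is therefore an isomorphism on $\pH^b$. Its target is pure of weight $w$. Hence $\pH^b\pi_*K$ is pure of weight $w+b$.
\end{proof}

\begin{blank}
\textit{Proof of corollary (\ref{main-quot}).} Morphisms that preserve purity are closed under composition, by the perverse Leray spectral sequence. So $f$ preserves purity by (\ref{quot-pure}) and (W2), and (\ref{main-pure}) applies. The relative stabilizers of $f$ are affine. If $\s Y_0$ has affine stabilizers, then so does $\s X_0$, and all anti-affine parts are trivial.\qed
\end{blank}

\begin{example}\label{poincare}
Let $E$ be an elliptic curve over $\bb F_q$. The Poincar\'e bundle defines an extension $G$ of $E\times E^\vee$ by $\bb G_m$, as group schemes over $E^\vee$. The map
$$
f:BG\to BE\times E^\vee
$$
is a $\bb G_m$-gerbe, hence a good moduli space morphism with affine diagonal. Every $\bb F$-point of $E^\vee$ is torsion, so $f_x^\ant$ is an isogeny of elliptic curves at every $\bb F$-point $x$. But the generic fiber of $G$ is anti-affine, and there $f_x^\ant$ has kernel $\bb G_m$. By (\ref{main-quot}), the decomposition theorem fails for $f$.
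\end{example}

\end{document}
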